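\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
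\newcommand{\caV}{\mathcal{V}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\MHM}{\operatorname{MHM}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Cohomological restriction and Dirac series]{Cohomological restriction of unitary representations and Dirac series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By bounding torus weights on the associated graded of the Hodge filtration, this paper proves that the part of the $\fru$-cohomology of a unitary representation which lies in the good range is again unitary. This holds for every real reductive group, every $\theta$-stable parabolic subalgebra and every real infinitesimal character. In particular, Dirac series descend to Dirac series of Levi subgroups, even when they are not cohomologically induced.
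\end{abstract}

\subjclass[2020]{Primary 22E46; Secondary 14C30, 17B56}
\keywords{Unitary dual, Lie algebra cohomology, Hodge filtration, Dirac cohomology}

\maketitle

\section{Introduction}

Taking the classification of Ding and Dong \cite{DD} as its starting point, this article shows that the unitary representations of a real reductive group, the fully supported ones included, descend to unitary representations of its $\theta$-stable Levi subgroups.

Let $G_\bbC$ be a connected complex reductive algebraic group. Let $G$ be a connected finite cover of the identity component of a real form of $G_\bbC$. Fix a Cartan involution $\theta$, with maximal compact subgroup $K$ and Cartan decomposition $\frg_0=\frk_0\oplus\frp_0$. The complexification of $K$ is $K_\bbC$, and complexified Lie algebras are written without the subscript $0$. Choose a Cartan subalgebra $\frt$ of $\frk$, and let $\frh$ be its centralizer in $\frg$. We write $W$ for the Weyl group of $(\frg,\frh)$, and $\rho_c$ for the half sum of a fixed positive system $\Delta^+(\frk,\frt)$.

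Let $S_G$ be an irreducible module for the Clifford algebra of $\frp$, and let $Z_1,\dots,Z_n$ be an orthonormal basis of $\frp_0$. For an irreducible $(\frg,K)$-module $\pi$ with infinitesimal character $\Lambda$, Parthasarathy's Dirac operator $D=\sum Z_i\otimes Z_i$ acts on $\pi\otimes S_G$. It commutes with the spin cover $\widetilde K$ of $K$. On the $\widetilde K$-type $E_\gamma$ of highest weight $\gamma$,
\begin{equation}\label{eq-square}
D^2=\|\gamma+\rho_c\|^2-\|\Lambda\|^2 .
\end{equation}
For unitary $\pi$ the operator $D$ is self-adjoint, and the Dirac cohomology of $\pi$ is $H_D(\pi)=\ker D=\ker D^2$. Huang and Pand\v zi\'c \cite{HP} proved that $\gamma+\rho_c\in W\Lambda$ whenever $E_\gamma$ occurs in $H_D(\pi)$. An irreducible unitary $\pi$ with $H_D(\pi)\neq0$ is called a \emph{Dirac series} representation.

The Dirac series has been determined one group or one family at a time; see for instance \cite{BDW,DD,DDL}. For $E_{7(-25)}$ it is made of $878$ strings and $74$ fully supported representations \cite{DD}. The two parts are understood to very different degrees. The strings come from Levi subgroups, and they are controlled by Vogan's theorem \cite{V84} that cohomological induction in the good range preserves unitarity in both directions. That theorem is silent on the fully supported representations, which were found in \cite{DD} by testing candidates with the software \texttt{atlas}.

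The same division runs through the whole unitary dual. Davis and Mason-Brown \cite{DM} proved that the fully supported unitary representations with real infinitesimal character lie over the fundamental parallelepiped. Inside it, the usual way of comparing $\pi$ with a representation of a Levi subgroup is the bottom layer method \cite{KV,SRV,Wo}. That method sees only some of the $K$-types, so it does not prove that anything on the Levi subgroup is unitary.

We will show that the functor going in the direction opposite to cohomological induction does preserve unitarity. Let $\frq=\frl\oplus\fru$ be a $\theta$-stable parabolic subalgebra with Levi subgroup $L$. An $(\frl,L\cap K)$-module with infinitesimal character $\Lambda_L$ is \emph{in the good range} if
\begin{equation}\label{eq-good}
\operatorname{Re}\langle\Lambda_L+\rho(\fru),\alpha^\vee\rangle>0\qquad\text{for all }\alpha\in\Delta(\fru).
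\end{equation}
The cohomology $H^j(\fru,\pi)$ is a finite direct sum of $(\frl,L\cap K)$-modules having generalized infinitesimal characters. We call the sum of those satisfying \eqref{eq-good} the \emph{cohomological restriction} of $\pi$, and denote it by $\Res^j_\frq(\pi)$.

Our main result is the following.

\begin{thm}\label{thm-main}
Let $\pi$ be an irreducible unitary $(\frg,K)$-module with real infinitesimal character. For every $\theta$-stable parabolic subalgebra $\frq$ and every $j$, the module $\Res^j_\frq(\pi)$ is a finite direct sum of irreducible unitary $(\frl,L\cap K)$-modules.
\end{thm}

When $\pi$ is itself induced from $\frq$ in the good range, this is the converse half of Vogan's theorem. When $L$ is compact there is nothing to prove. To our knowledge no general statement of this kind was available beyond these two cases. The conclusion fails immediately outside the weakly good range, as Example \ref{ex-SO} shows.

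Theorem \ref{thm-main} gives a condition for unitarity which can be read from the character alone, without computing any signature.

\begin{cor}\label{cor-char}
Let $\pi$ and $\frq$ be as in Theorem \ref{thm-main}. Expand the character of $\pi$ in standard characters, as in Section \ref{sec-char}. The sum of those terms which are cohomologically induced from $\frq$ in the good range is an integer combination of irreducible \emph{unitary} characters.
\end{cor}

It also shows that being a Dirac series is hereditary.

\begin{thm}\label{thm-Dirac}
Let $\pi$ be a Dirac series representation of $G$, and let $E_\gamma$ occur in $H_D(\pi)$. Let $\frq$ be any $\theta$-stable parabolic subalgebra with $\frh\subset\frl$ such that $\langle\gamma+\rho_c,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta(\fru)$. Then
$$
[H_D(\pi):E_\gamma]\ \le\ \sum_j\,\big[H_D(\Res^j_\frq(\pi)):E^L_{\gamma-\rho(\fru\cap\frp)}\big],
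$$
where $E^L$ denotes a type for the spin cover of $L\cap K$. In particular, some irreducible summand of $\bigoplus_j\Res_\frq^j(\pi)$ is a Dirac series representation of $L$.
\end{thm}

These results give necessary conditions. We do not obtain a classification of the Dirac series from them, and we do not treat the walls of the good range.

The proof rests on the Hodge-theoretic unitarity criterion conjectured by Schmid and Vilonen \cite{SV} and proved by Davis and Vilonen \cite{DV}. Two further ingredients are old. The description of $\fru$-cohomology by restriction to a fibre of the flag variety goes back to Beilinson and Bernstein \cite{BB}, and its semisimplicity is a form of the Kazhdan--Lusztig conjecture \cite{V79,V83}. The new point is that, in the good range, the Hodge filtration of the restriction is the one induced by the Chevalley--Eilenberg complex (Theorem \ref{thm-comp}). We prove this with local cohomology estimates of the kind used by Teleman \cite{Te}. Weber \cite{We} studied related limits for Hirzebruch classes.

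Section \ref{sec-pre} recalls $\fru$-cohomology and the Hodge filtration. Section \ref{sec-flag} describes a $\bbC^\times$-action on the flag variety, and Section \ref{sec-bound} contains the weight estimates. The results above are proved in Section \ref{sec-proof}. Section \ref{sec-ex} gives examples.

\section{Preliminaries}\label{sec-pre}

\subsection{Cohomological induction and $\fru$-cohomology}

Up to conjugacy by $K$, the subalgebra $\frq$ is defined by an element $\xi\in i\frt_0$: the centralizer of $\xi$ is $\frl$, and $\fru$ is the sum of the positive eigenspaces of $\operatorname{ad}\xi$. We may and do take $\xi$ to be the derivative of a homomorphism $\bbC^\times\to K_\bbC$. Eigenvalues of $\xi$ will be called \emph{$\xi$-weights}, and $V_c$ will denote the part of $V$ of $\xi$-weight $c$. The groups $L$ and $L\cap K$ are connected. Let $\bar\frq=\frl\oplus\bar\fru$ be the opposite parabolic subalgebra, and let $\caL_S$ be cohomological induction in degree $S=\dim(\fru\cap\frk)$.

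\begin{thm}[{\cite[Theorems 1.2 and 1.3]{V84}, \cite{KV}}]\label{thm-Vogan}
Let $V$ be an irreducible $(\frl,L\cap K)$-module in the good range. Then $\caL_S(V)$ is irreducible, and it is unitary if and only if $V$ is.
\end{thm}

Let $\pi$ be irreducible with real infinitesimal character $\Lambda$, meaning that $\Lambda$ lies in the real span of the character lattice. Choose $\Lambda\in\frh^*$ in its $W$-orbit so that $\langle\Lambda,\alpha^\vee\rangle\ge0$ for all $\alpha\in\Delta(\fru)$. This determines $\Lambda$ up to the Weyl group of $\frl$. We call $\Lambda$ \emph{$\frq$-regular} if all these inequalities are strict. Put
\begin{equation}\label{eq-c}
c:=\Lambda(\xi)-\rho(\fru)(\xi).
\end{equation}

\begin{lemma}\label{lemma-CO}
If $\Lambda$ is not $\frq$-regular, then $\Res^j_\frq(\pi)=0$. If it is, then $\Res^j_\frq(\pi)=H^j(\fru,\pi)_c$.
\end{lemma}

\begin{proof}
By Casselman and Osborne \cite{CO}, the infinitesimal characters occurring in $H^j(\fru,\pi)$ have the form $w\Lambda-\rho(\fru)$ with $w\in W$. We have $(w\Lambda)(\xi)\le\Lambda(\xi)$. Equality holds exactly when $w\Lambda$ is non-negative on the coroots of $\fru$, and then $w\Lambda$ is conjugate to $\Lambda$ under the Weyl group of $\frl$. Both claims follow.
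\end{proof}

\emph{From now on $\Lambda$ is assumed to be $\frq$-regular.}

\subsection{The Hodge filtration}\label{sec-Hodge}

We follow the conventions of \cite{DV}. Let $\caB$ be the flag variety of $G_\bbC$. The roots of the Borel subalgebra $\frb_x$ at $x\in\caB$ are regarded as negative, so that an abstract weight $\eta$ defines a character $\eta_x$ of $\frb_x$. Let $\lambda$ be the dominant abstract weight corresponding to $\Lambda$. Let $\caD_\lambda$ be the sheaf of differential operators on the formal line bundle $\caO(\lambda-\rho)$, whose fibre at $x$ is $(\lambda-\rho)_x$.

The functor $\Gamma$ is exact on $\caD_\lambda$-modules. It induces a bijection from the irreducible $K_\bbC$-equivariant modules with non-zero sections to the irreducible $(\frg,K)$-modules with infinitesimal character $\Lambda$ \cite{BB}. Each irreducible equivariant module is the intermediate extension of an equivariant twisted local system $\caV$ on a $K_\bbC$-orbit $Q$. The embedding $j_Q\colon Q\to\caB$ is affine, and $\caV$ is unitary because $\lambda$ is real.

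Such a module underlies a pure object of the category $\MHM(\caD_\lambda,K_\bbC)$ of equivariant twisted complex mixed Hodge modules. Its Hodge filtration $F_\bullet$ is unique up to a shift. For $\pi=\Gamma(\caM)$ put $F_p\pi=\Gamma(F_p\caM)$. This filtration is $K$-stable, and $\frg F_p\pi\subset F_{p+1}\pi$. Therefore $\gr\pi$ is a graded module over $\Sym(\frg)$ on which $\frk\subset\Sym^1(\frg)$ acts by zero.

\begin{thm}[{\cite[Theorem 1.3]{DV}}]\label{thm-van}
Let $\lambda$ be real and dominant, and let $\caM\in\MHM(\caD_\lambda)$. Then $H^i(\caB,F_p\caM)=0$ for all $i>0$ and all $p$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{DV}}]\label{thm-crit}
Let $\pi$ be irreducible with real infinitesimal character. Then $\pi$ is unitary if and only if it has an involution $\theta_\pi$ with the following properties:
\begin{itemize}
\item[(i)] $\theta_\pi$ commutes with $K$, and $\theta_\pi(Xv)=\theta(X)\theta_\pi(v)$ for $X\in\frg$;
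\item[(ii)] $\theta_\pi$ preserves the Hodge filtration and acts on $\gr_p\pi$ by $(-1)^p$.
\end{itemize}
\end{thm}

We will also use the following standard properties of mixed Hodge modules \cite{Sa,SS}; for the twisted versions see \cite[Section 2]{DV}.
\begin{itemize}
\item[(H1)] The functor $\gr$ is exact. So is $j_*$ for an affine open embedding $j$.
\item[(H2)] The direct image under a projective morphism is computed by the filtered direct image, and the latter is strict.
\item[(H3)] The functors $f_*$ do not lower Hodge weights, and the functors $f^*$ do not raise them. A pure object is a direct sum of objects whose underlying $\caD$-modules are irreducible.
\end{itemize}

\section{The structure of the flag variety}\label{sec-flag}

The group $\bbC^\times$ acts on $\caB$ through $\xi$. A point $x$ is fixed exactly when $\xi\in\frb_x$, and then $\lambda_x(\xi)$ and $\rho_x(\xi)$ are defined. One component of the fixed locus is
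$$
\caB_L:=\{x\in\caB\mid\frb_x\subset\bar\frq\},
$$
which is the flag variety of $\frl$.

\begin{lemma}\label{lemma-max}
For a fixed point $x$ we have $\lambda_x(\xi)\le\Lambda(\xi)$, with equality if and only if $x\in\caB_L$.
\end{lemma}

\begin{proof}
After conjugating by the complex Levi subgroup we may assume $\frh\subset\frb_x$. Then $\lambda_x\in W\Lambda$, which gives the inequality. Since $\Lambda$ is $\frq$-regular, equality holds exactly when $\lambda_x$ is positive on the coroots of $\fru$. In that case every root of $\fru$ is positive at $x$, because $\lambda_x$ is dominant. So $x\in\caB_L$. Conversely, if $x\in\caB_L$ then $\lambda_x$ is non-negative on the coroots of $\fru$, and equality holds.
\end{proof}

Let
$$
\Omega:=\{x\in\caB\mid \lim_{t\to0}t\cdot x\in\caB_L\}.
$$
By the Bruhat decomposition $\Omega$ is open, and $(X,x)\mapsto\exp(X)x$ is an isomorphism $\fru\times\caB_L\cong\Omega$. Write $\pr\colon\Omega\to\caB_L$ for the projection and $i\colon\caB_L\to\Omega$ for the inclusion. The twist on $\Omega$ is pulled back from $\caB_L$:
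$$
\caD_\lambda|_\Omega\cong\caD_\fru\boxtimes\caD_{\lambda_L},\qquad\lambda_L=\lambda-\rho(\fru).
$$
Here $\lambda_L$ is real and dominant for $\frl$, and the image of $\xi$ in $\caD_{\lambda_L}$ is the scalar $c$.

We compactify $\Omega$ in a second way, as
$$
\overline\Omega:=\mathbb P(\fru\oplus\bbC)\times\caB_L ,
$$
with the twist pulled back from $\caB_L$. Let $\Omega_\infty=\overline\Omega\setminus\Omega$ be the divisor at infinity. For $\caM\in\MHM(\caD_\lambda,K_\bbC)$, let $\overline\caM$ be the direct image of $\caM|_\Omega$ under the affine open embedding $\Omega\to\overline\Omega$.

The action of $\fru$ gives a map $\fru\otimes\caO_\caB\to T_\caB$, and hence a graded Koszul complex
$$
\caK:=\omega_\caB^{-1}\otimes\Sym(T_\caB)\otimes\Ext^\bullet\fru^*.
$$
Each of its graded pieces is a bounded complex of vector bundles.

\begin{lemma}\label{lemma-Koszul}
At a fixed point $x$, the cohomology of the fibre $\caK_x$ has $\xi$-weights at most $\rho_x(\xi)-\rho(\fru)(\xi)$.
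\end{lemma}

\begin{proof}
The map $\fru\to T_x=\frg/\frb_x$ has kernel $\fru\cap\frb_x$. Its image is the part $T_x^+$ of positive $\xi$-weight. So the cohomology of $\caK_x$ is
$$
\det T_x\otimes\Sym(T_x/T_x^+)\otimes\Ext^\bullet(\fru\cap\frb_x)^*\otimes\det(T_x^+)^* .
$$
The two middle factors have $\xi$-weights $\le0$. Let $t^+$ be the sum of the positive $\xi$-weights of $T_x$, and $-t^-$ the sum of the negative ones. Then $t^+-t^-=2\rho_x(\xi)$ and $t^++t^-=2\rho(\fru)(\xi)$. The two determinants together have $\xi$-weight $-t^-=\rho_x(\xi)-\rho(\fru)(\xi)$.
\end{proof}

\section{Bounding the $\xi$-weights}\label{sec-bound}

\subsection{Logarithmic complexes}\label{sec-log}

Let $Y$ be $\caB$ or $\overline\Omega$, with its twist. In a local trivialization of the twist, $\xi$ acts as a vector field plus a function. Let $m(y)$ be the value of this function at a fixed point $y$. Thus
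\begin{equation}\label{eq-m}
m(y)=\lambda_y(\xi)-\rho_y(\xi)\ \text{ on }\caB,\qquad m(y)=c\ \text{ on }\overline\Omega .
\end{equation}

Let $g\colon Q\to Y$ be an affine, quasi-finite, $\bbC^\times$-equivariant morphism from a smooth connected variety of dimension $d$. Let $\caV$ be a $\bbC^\times$-equivariant twisted unitary local system of rank one on $Q$. Normalize the closure of $g(Q)$ in the function field of $Q$, and then resolve singularities equivariantly. This gives a smooth projective $\bbC^\times$-variety $Z\supset Q$ and an extension $f\colon Z\to Y$ of $g$, such that $E=Z\setminus Q$ is a simple normal crossings divisor.

Let $\caN$ be Deligne's extension of $\caV$ to a line bundle on $Z$ whose residues $a_i$ along the components $E_i$ of $E$ satisfy
$$
0\le a_i<1 .
$$
The residues do not depend on the local trivialization of the twist. The Hodge filtration on the direct image of $\caV$ to $Z$ is generated by $\caN(E)$. The corresponding filtered right $\caD$-module is resolved by $\Omega_Z^{d+\bullet}(\log E)\otimes\caN\otimes\caD_Z$; see \cite[Section 3]{Sa} and \cite{SS}. Locally, the associated graded of this resolution is the Koszul complex of a regular sequence, namely the symbols of a basis of logarithmic vector fields. Hence (H2) gives
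\begin{equation}\label{eq-log}
\gr(g_*\caV)\cong Rf_*\Big(\Omega_Z^{d+\bullet}(\log E)\otimes\caN\otimes f^*\big(\omega_Y^{-1}\otimes\Sym T_Y\big)\Big).
\end{equation}
This holds in the derived category of $\bbC^\times$-equivariant graded $\Sym(T_Y)$-modules, up to a shift of the grading.

For a connected component $F$ of the fixed locus of $Z$, put
$$
S_F=\{z\in Z\mid\lim_{t\to0}t\cdot z\in F\}.
$$
By Bia\l ynicki-Birula \cite{Bi}, $S_F$ is smooth and locally closed, and $S_F\to F$ is an affine bundle. Moreover $Z$ has a filtration by closed subsets whose successive differences are the $S_F$. The function $m\circ f$ is constant on $F$, and we denote its value by $m(F)$.

\begin{lemma}\label{lemma-local}
Let $\caE$ be a bounded equivariant complex of vector bundles on $Z$. Assume that the cohomology of the fibre $\caE_z$ has $\xi$-weights $\le b$ for every $z\in F$. Then for every $k$, the hypercohomology with supports
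$$
H^\bullet_{S_F}\big(\Omega^k_Z(\log E)\otimes\caN\otimes\caE\big)
$$
has $\xi$-weights $\le m(F)+b$. If $S_F\subset E$, the inequality is strict.
\end{lemma}

\begin{proof}
Let $N^+$ and $N^-$ be the parts of $T_Z|_F$ of positive and of negative $\xi$-weight. The normal bundle of $F$ in $S_F$ is $N^+$, and the normal bundle of $S_F$ in $Z$ restricts to $N^-$ on $F$.

Filter local cohomology by the order of the pole along $S_F$, and then by the order of vanishing along $F$, as in \cite[Section 2]{Te}. Up to a cohomological shift, the graded pieces are
$$
R\Gamma\Big(F,\ \big(\Omega^k_Z(\log E)\otimes\caN\otimes\caE\big)|_F\otimes\det N^-\otimes\Sym^rN^-\otimes\Sym^s(N^+)^*\Big).
$$
The last two factors have $\xi$-weights $\le-(r+s)$, so only finitely many pieces contribute to a given $\xi$-weight. The group $\bbC^\times$ acts trivially on $F$, and a bounded complex of vector bundles with acyclic fibres is acyclic. It is therefore enough to bound the $\xi$-weights of the fibre of $\Omega^k_Z(\log E)\otimes\caN\otimes\det N^-$ at a point $z\in F$.

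Choose local coordinates $z_1,\dots,z_d$ at $z$ which are eigenfunctions for $\bbC^\times$, such that $E$ is the union of the hyperplanes $z_i=0$ with $i\in I$. Let $w_i$ be the $\xi$-weight of $\partial/\partial z_i$. Then $dz_i/z_i$ has $\xi$-weight $0$, and $dz_i$ has $\xi$-weight $-w_i$.

By equivariance, $\xi$ acts on $\caN$ as the covariant derivative along $-\sum w_iz_i\,\partial/\partial z_i$, plus a function whose value at $z$ is $m(F)$. So the fibre $\caN_z$ has $\xi$-weight $m(F)-\sum_{i\in I}a_iw_i$. The $\xi$-weights in question are thus at most
\begin{multline*}
m(F)-\sum_{i\in I}a_iw_i-\sum_{i\notin I,\ w_i<0}w_i+\sum_{w_i<0}w_i\\
=m(F)-\sum_{i\in I,\ w_i>0}a_iw_i+\sum_{i\in I,\ w_i<0}(1-a_i)w_i\ \le\ m(F).
\end{multline*}

Finally suppose $S_F\subset E$. Then $S_F$ lies in a single component of $E$, given near $z$ by $z_i=0$. Since $T_zS_F$ contains all the non-negative $\xi$-weights of $T_zZ$, we have $w_i<0$. As $a_i<1$, the last inequality is strict.
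\end{proof}

\subsection{Three bounds}

For $\caM\in\MHM(\caD_\lambda,K_\bbC)$ consider the Chevalley--Eilenberg complex on $\caB$ and the relative de Rham complex on $\overline\Omega$:
$$
C^j(\caM)=\caM\otimes\Ext^j\fru^*,\qquad
\DR^j(\overline\caM)=\overline\caM\otimes\Omega^j_{\overline\Omega/\caB_L}.
$$
In both cases $F_p$ in degree $j$ is defined by taking $F_{p+j}$ on the first factor.

\begin{prop}\label{prop-bound}
Let $\caM\in\MHM(\caD_\lambda,K_\bbC)$. Then
\begin{itemize}
\item[(a)] $H^\bullet(\caB,\gr C(\caM))$ has $\xi$-weights $\le c$;
\item[(b)] $H^\bullet_{\caB\setminus\Omega}(\gr C(\caM))$ has $\xi$-weights $<c$;
\item[(c)] $H^\bullet_{\Omega_\infty}(\gr\DR(\overline\caM))$ has $\xi$-weights $<c$.
\end{itemize}
\end{prop}

\begin{proof}
By (H1), the two graded complexes depend exactly on $\caM$. So if the proposition holds for two terms of a short exact sequence, it holds for the third. It also passes to direct summands.

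An irreducible object embeds in some $j_{Q*}\caV$, with cokernel supported on $\overline Q\setminus Q$. By induction on the dimension of the support, it suffices to treat $j_{Q*}\caV$. Let $K_x$ be the stabilizer in $K_\bbC$ of a point of $Q$. Its identity component $K_x^0$ acts by scalars on the fibre of $\caV$. So the pullback of $\caV$ to the finite cover $K_\bbC/K_x^0$ of $Q$ is a sum of equivariant local systems of rank one, and $\caV$ is a summand of the direct image of this pullback. We may thus assume that $\caM=g_*\caV$ as in Section \ref{sec-log}, with $Y=\caB$.

(a) and (b). By \eqref{eq-log} and the projection formula, $\gr C(\caM)$ is the direct image under $f$ of a complex which is filtered by the complexes
$$
\Omega^k_Z(\log E)\otimes\caN\otimes f^*\caK .
$$
Let $F$ be a fixed component of $Z$, and let $x\in f(F)$. By Lemma \ref{lemma-Koszul}, Lemma \ref{lemma-local} and \eqref{eq-m}, the cohomology of these complexes with supports in $S_F$ has $\xi$-weights at most
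$$
\big(\lambda_x(\xi)-\rho_x(\xi)\big)+\big(\rho_x(\xi)-\rho(\fru)(\xi)\big)=\lambda_x(\xi)-\rho(\fru)(\xi).
$$
By Lemma \ref{lemma-max} this is $\le c$, and it is $<c$ unless $f(F)\subset\caB_L$.

Now $Z$ is the union of all the $S_F$, while $f^{-1}(\caB\setminus\Omega)$ is the union of those with $f(F)\not\subset\caB_L$. The long exact sequences of the Bia\l ynicki-Birula filtration give (a) and (b).

(c). The module $\overline\caM$ is the direct image of $\caV$ under $g^{-1}(\Omega)\to\overline\Omega$. If $g^{-1}(\Omega)$ is empty there is nothing to prove. Otherwise apply Section \ref{sec-log} to this map, with $Y=\overline\Omega$ and with new $Z$, $E$ and $f$. The role of $\caK$ is now played by the Koszul complex
$$
\omega_{\overline\Omega}^{-1}\otimes\Sym(T_{\overline\Omega})\otimes\Omega^\bullet_{\overline\Omega/\caB_L}.
$$
The cohomology of its fibre at any point is the corresponding fibre of $\omega_{\caB_L}^{-1}\otimes\Sym(T_{\caB_L})$. At a fixed point this has $\xi$-weight $0$.

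A point of $\overline\Omega$ lies in $\Omega$ exactly when its limit as $t\to0$ does. Hence $f^{-1}(\Omega_\infty)$ is a union of strata $S_F$. All of them are contained in $E$, and $m(F)=c$. The strict inequality in Lemma \ref{lemma-local} gives (c).
\end{proof}

\section{Unitarity of the cohomological restriction}\label{sec-proof}

\subsection{The Hodge filtration on $\fru$-cohomology}

Let $\pi=\Gamma(\caM)$ be irreducible, not necessarily unitary, with $\caM$ irreducible and pure. Filter the complex $C^j=\pi\otimes\Ext^j\fru^*$ by
$$
F_pC^j=F_{p+j}\pi\otimes\Ext^j\fru^* ,
$$
and give $\Res^j_\frq(\pi)=H^j(C)_c$ the induced filtration.

\begin{thm}\label{thm-comp}
In the above setting:
\begin{itemize}
\item[(a)] $H^\bullet(\gr C)$ has $\xi$-weights $\le c$;
\item[(b)] $H^j(\gr C)_c=\gr\Res^j_\frq(\pi)$;
\item[(c)] as a filtered $(\frl,L\cap K)$-module, $\Res^j_\frq(\pi)$ is a finite direct sum of irreducible modules, each carrying a shift of its Hodge filtration.
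\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm-van}, $F_pC=R\Gamma(\caB,F_pC(\caM))$ for all $p$. So (a) is Proposition \ref{prop-bound}(a).

The vector fields defined by $\fru$ form a frame of the tangent bundle along the fibres of $\pr$. In the dual coframe, the relative de Rham complex of $\caM|_\Omega$ is the Chevalley--Eilenberg complex. Thus $C(\caM)|_\Omega=\DR(\overline\caM)|_\Omega$ as filtered complexes, and there are restriction maps
\begin{equation}\label{eq-zigzag}
F_pC\longrightarrow R\Gamma\big(\Omega,F_pC(\caM)\big)\longleftarrow R\Gamma\big(\overline\Omega,F_p\DR(\overline\caM)\big).
\end{equation}
The filtrations are bounded below. Hence parts (b) and (c) of Proposition \ref{prop-bound} show that both maps are quasi-isomorphisms in $\xi$-weight $c$, for every $p$.

Put
$$
\caM_j=\caH^{j-\dim\fru}\big(\pr_*(\caM|_\Omega)\big)\in\MHM\big(\caD_{\lambda_L},(L\cap K)_\bbC\big).
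$$
Apply (H2) to $\overline\Omega\to\caB_L$, and Theorem \ref{thm-van} to $\caB_L$. We find that the $j$-th cohomology of the right side of \eqref{eq-zigzag} is $\Gamma(\caB_L,F_p\caM_j)$, up to a shift of the index $p$ which does not depend on $p$.

Let us compare the actions of $\frl$. An element of $\frl$ acts on the Chevalley--Eilenberg complex by the Lie derivative along its vector field on $\Omega=\fru\times\caB_L$. This vector field is the sum of a linear vector field on $\fru$ and the usual vector field on $\caB_L$. By Cartan's formula, the first summand acts by zero on the relative de Rham cohomology, both over $\Omega$ and over $\overline\Omega$. So $\frl$ acts on $\Gamma(\caM_j)$ through $\caD_{\lambda_L}$. In particular, all of $\Gamma(\caM_j)$ has $\xi$-weight $c$.

We conclude that $H^j(F_pC)_c\cong\Gamma(F_p\caM_j)$, compatibly with the inclusions as $p$ grows. Hence $H^j(F_pC)_c\to H^j(C)_c$ is injective, which proves (b). Moreover
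\begin{equation}\label{eq-iso}
\Res^j_\frq(\pi)\cong\Gamma(\caB_L,\caM_j)
\end{equation}
as filtered $\frl$-modules. Since $L\cap K$ is connected, this is an isomorphism of $(\frl,L\cap K)$-modules.

The action of $\bbC^\times$ contracts $\Omega$ onto $\caB_L$, and $\caM|_\Omega$ is equivariant. So the natural map
\begin{equation}\label{eq-contract}
\pr_*(\caM|_\Omega)\longrightarrow i^*(\caM|_\Omega)
\end{equation}
is an isomorphism. This is the contraction principle (see \cite{Br}); it is local on $\caB_L$, where the twist may be trivialized. By (H3), the two sides of \eqref{eq-contract} are then pure, and $\caM_j$ is a direct sum of pure objects with irreducible underlying $\caD$-modules. Each summand is equivariant, since $L\cap K$ is connected. Its space of sections is either zero or an irreducible module with a shift of its Hodge filtration. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

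By Lemma \ref{lemma-CO} we may assume that $\Lambda$ is $\frq$-regular.

In $\gr C$, the terms of the differential which involve the Lie bracket of $\fru$ vanish. So do the terms which involve the action of $\fru\cap\frk$ on $\pi$. Hence
$$
H^\bullet(\gr C)=H^\bullet(\fru\cap\frp,\gr\pi)\otimes\Ext^\bullet(\fru\cap\frk)^*,
$$
where the first factor is the Koszul cohomology of the commuting operators $\fru\cap\frp$ on $\gr\pi$.

Taking $\Ext^0$ in the second factor, we see from Theorem \ref{thm-comp}(a) that the first factor has $\xi$-weights $\le c$. For $q>0$, the space $\Ext^q(\fru\cap\frk)^*$ has strictly negative $\xi$-weights. So only $\Ext^0$ contributes to the $\xi$-weight $c$, and Theorem \ref{thm-comp}(b) becomes
\begin{equation}\label{eq-key}
\gr\Res^j_\frq(\pi)=H^j(\fru\cap\frp,\gr\pi)_c .
\end{equation}

Now let $\pi$ be unitary, and take $\theta_\pi$ as in Theorem \ref{thm-crit}. Then $\theta_\pi\otimes\theta$ is a filtered involution of the complex $C$, and it commutes with $\xi$. It induces a filtered involution $\vartheta$ of $\Res^j_\frq(\pi)$, which commutes with $L\cap K$ and satisfies $\vartheta(Xv)=\theta(X)\vartheta(v)$ for $X\in\frl$.

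The part of degree $p$ of the right side of \eqref{eq-key} is a subquotient of $\gr_{p+j}\pi\otimes\Ext^j(\fru\cap\frp)^*$. On this space $\theta_\pi\otimes\theta$ acts by $(-1)^{p+j}(-1)^j$. Therefore
\begin{equation}\label{eq-sign}
\vartheta\ \text{ acts on }\ \gr_p\Res^j_\frq(\pi)\ \text{ by }(-1)^p .
\end{equation}

Let $V$ be one of the irreducible summands in Theorem \ref{thm-comp}(c). Let $\theta_V$ be the restriction of $\vartheta$ to $V$, followed by the projection onto $V$. The inclusion and the projection are filtered maps of $(\frl,L\cap K)$-modules. So $\theta_V$ is filtered and has property (i) of Theorem \ref{thm-crit}. By \eqref{eq-sign} it acts on $\gr_pV$ by $(-1)^p$. By Schur's lemma $\theta_V^2$ is a scalar, and this scalar is $1$, as one sees on $\gr V$.

The filtration of $V$ is its Hodge filtration up to a shift, and its infinitesimal character is real. Theorem \ref{thm-crit}, applied to $L$ and to $\pm\theta_V$, shows that $V$ is unitary. \qed

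\begin{rmk}
Theorem \ref{thm-main} also holds for the full group of real points of $G_\bbC$, which may be disconnected. Indeed, $\fru$-cohomology does not change upon restriction to the identity component, and a positive definite form can be averaged over the finitely many components of $L\cap K$.
\end{rmk}

\subsection{Characters}\label{sec-char}

The standard sheaves $j_{Q!}\caV$ form a basis of the Grothendieck group of $K_\bbC$-equivariant $\caD_\lambda$-modules. Write $[\caM]=\sum m_{Q,\caV}[j_{Q!}\caV]$, and take global sections:
\begin{equation}\label{eq-char}
[\pi]=\sum_{Q,\caV}m_{Q,\caV}\,[\Gamma(j_{Q!}\caV)].
\end{equation}
This is the expansion meant in Corollary \ref{cor-char}. For linear groups its coefficients are given by the Kazhdan--Lusztig--Vogan polynomials \cite{V83}.

The set $\Sigma=K_\bbC\cdot\caB_L$ is smooth and closed in $\caB$. Up to a fixed cohomological shift, restriction to $\caB_L$ is an equivalence from the equivariant $\caD_\lambda$-modules supported on $\Sigma$ to the equivariant $\caD_{\lambda_L}$-modules on $\caB_L$. Denote its inverse by $\operatorname{Ind}$. By \cite[Proposition 8.4]{DV},
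$$
\Gamma(\operatorname{Ind}\caM')=\caL_S(\Gamma(\caM')).
$$
The terms of \eqref{eq-char} which are induced from $\frq$ in the good range are thus the ones with $Q\subset\Sigma$. If $\Lambda$ is not $\frq$-regular there are no such terms, and the corollary is empty.

\begin{proof}[Proof of Corollary \ref{cor-char}]
Let $k\colon\Sigma\to\caB$ be the inclusion. Then $k_*k^*j_{Q!}\caV$ equals $j_{Q!}\caV$ if $Q\subset\Sigma$, and vanishes otherwise. So the partial sum in question is obtained by applying $\Gamma$ to the class of $k_*k^*\caM$. By \eqref{eq-contract}, this class is $\pm\sum_j(-1)^j[\operatorname{Ind}\caM_j]$. By \eqref{eq-iso}, the partial sum equals
$$
\pm\sum_j(-1)^j\big[\caL_S(\Res^j_\frq(\pi))\big].
$$
Now apply Theorems \ref{thm-main} and \ref{thm-Vogan}.
\end{proof}

\begin{rmk}
Suppose that $Q$ is maximal in the closure order among the orbits in $\Sigma$ which appear in \eqref{eq-char}, and that $m_{Q,\caV}\ne0$. Then the intermediate extension of $\caV$ occurs in $[k_*k^*\caM]$ with a non-zero coefficient. So if $\pi$ is unitary, the irreducible representation with parameter $(Q,\caV)$ is unitary, provided that it is non-zero. In this way the non-unitarity of representations of Levi subgroups rules out fully supported representations of $G$.
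\end{rmk}

\subsection{Proof of Theorem \ref{thm-Dirac}}

By \cite{HP} we may take $\Lambda=\gamma+\rho_c$, which is real and $\frq$-regular. Put $\mu=[H_D(\pi):E_\gamma]$. Since $\pi$ is unitary, \eqref{eq-square} shows that $D$ vanishes on the whole $E_\gamma$-isotypic component of $\pi\otimes S_G$.

The operator $D$ raises the Hodge filtration by at most one. Let $D_+$ be the operator of degree one which it induces on $\gr\pi\otimes S_G$. The elements $Z_i$ commute on $\gr\pi$. Moreover $\sum Z_i^2$ is the difference of the Casimir elements of $\frg$ and $\frk$, so it preserves the filtration of $\pi$. Hence $D_+^2=0$.

As $D_+$ vanishes on the $E_\gamma$-isotypic component, $E_\gamma$ occurs $\mu$ times in the cohomology of $D_+$. The roots of $\fru\cap\frk$ are positive, so the $(\frl\cap\frk)$-type of highest weight $\gamma$ occurs at least $\mu$ times in this cohomology.

As a module for $\frl\cap\frk$,
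$$
S_G\cong\Ext^\bullet(\fru\cap\frp)^*\otimes S_L\otimes\bbC_{\rho(\fru\cap\frp)} .
$$
Accordingly $D_+$ is a sum of three operators, which change the exterior degree $r$ by $1$, $0$ and $-1$. The first one is a non-zero multiple of the Koszul differential of $\fru\cap\frp$ on $\gr\pi$. Filter $\gr\pi\otimes S_G$ by $r-p$, where $p$ is the Hodge degree. This is a filtration by subcomplexes, finite in each degree $p$, and the first operator is the differential of its associated graded. Therefore
$$
\mu\le\Big[H^\bullet(\fru\cap\frp,\gr\pi)\otimes S_L:E^L_{\gamma-\rho(\fru\cap\frp)}\Big].
$$

The element $\xi$ acts by zero on $S_L$, and $(\gamma-\rho(\fru\cap\frp))(\xi)=c$. So only the $\xi$-weight $c$ of the Koszul cohomology matters. By \eqref{eq-key},
$$
\mu\le\sum_j\Big[\Res^j_\frq(\pi)\otimes S_L:E^L_{\gamma-\rho(\fru\cap\frp)}\Big].
$$

Adding the half sum of the positive roots of $\frl\cap\frk$ to $\gamma-\rho(\fru\cap\frp)$ gives $\Lambda-\rho(\fru)$. This is the infinitesimal character of $\Res^j_\frq(\pi)$. By \eqref{eq-square} for $L$, the square of the Dirac operator of $L$ vanishes on the types counted above. Since $\Res^j_\frq(\pi)$ is unitary by Theorem \ref{thm-main}, all of them lie in its Dirac cohomology. \qed

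\section{Examples}\label{sec-ex}

\begin{example}\label{ex-SO}
Let $G=SO_0(n,1)$ with $n\ge7$. Let $\pi_\nu$ be the spherical complementary series representation with parameter $0<\nu<\frac{n-1}2$. Its infinitesimal character is $(\nu,\frac{n-3}2,\frac{n-5}2,\dots)$. Its $K$-types are the spaces $\mathsf H^k_n$ of spherical harmonics of degree $k\ge0$, each occurring once.

Take $L=SO(2)\times SO_0(n-2,1)$, with $\xi$ acting on $\fru$ by $1$. Then $\dim(\fru\cap\frp)=1$ and $\rho(\fru)(\xi)=\frac{n-1}2$. Kostant's theorem gives the following:
\begin{itemize}
\item $H^0(\fru\cap\frk,\mathsf H^k_n)=\mathsf H^0_{n-2}$, with $\xi$-weight $k$;
\item $H^1(\fru\cap\frk,\mathsf H^k_n)=\mathsf H^{k+1}_{n-2}$, with $\xi$-weight $-1$;
\item the higher cohomology has $\xi$-weights $\le-2$.
\end{itemize}
In the Hochschild--Serre spectral sequence, all the terms of $\xi$-weight $-1$ therefore lie in total degree one. Thus $H^1(\fru,\pi_\nu)_{-1}$ contains each $\mathsf H^k_{n-2}$, $k\ge0$, exactly once. Its infinitesimal character plus $\rho(\fru)$ is
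$$
\big(\tfrac{n-3}2;\ \nu,\tfrac{n-5}2,\dots\big).
$$
For $\nu\ne\frac{n-3}2$ it follows that $H^1(\fru,\pi_\nu)_{-1}$ is the irreducible spherical principal series of $SO_0(n-2,1)$ with the same parameter $\nu$.

This module is in the good range exactly when $\nu<\frac{n-3}2$, and then it is unitary, as Theorem \ref{thm-main} requires. For $\frac{n-3}2<\nu<\frac{n-1}2$ it lies just outside the weakly good range, and it is \emph{not} unitary, although $\pi_\nu$ is. Note that $\pi_\nu$ is fully supported, so Theorem \ref{thm-Vogan} does not apply to it. \hfill\qed
\end{example}

\begin{example}\label{ex-E7}
Let $G=E_{7(-25)}$. Let $\pi$ be the fully supported special unipotent representation numbered $2950$ in \cite{DD}. Its infinitesimal character is conjugate to $\rho_c$, and has coordinates $[1,0,1,1,0,1,0]$ in the basis of fundamental weights. By \cite{DD}, $H_D(\pi)$ consists of three copies of the trivial $\widetilde K$-type.

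Choose a positive system making $\rho_c$ dominant. Deleting the node $1$, $3$, $4$ or $6$ gives a maximal $\theta$-stable parabolic subalgebra $\frq$ to which Theorem \ref{thm-Dirac} applies. The Levi factors have types $D_6$, $A_1\times A_5$, $A_1\times A_2\times A_3$ and $D_5\times A_1$.

In each case $\bigoplus_j\Res^j_\frq(\pi)$ is a non-zero unitary module for $L$. Its Dirac cohomology contains the one-dimensional type of weight $-\rho(\fru\cap\frp)$ at least three times. The same argument attaches Dirac series of proper Levi subgroups to each of the $74$ fully supported representations of \cite{DD}. \hfill\qed
\end{example}

\end{document}
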